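\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vk}{\varkappa}
\newcommand{\Pe}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\T}{\mathcal T}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ot}{\tilde{\mathcal O}}
\newcommand{\pf}[1][]{\medskip\noindent{\bf Proof#1.} }

\title{Lifetime of the running state for Langevin dynamics\\ with a tilted periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
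We count the wells that a Langevin particle crosses in a tilted cosine potential before a noise of size $\eps$ traps it. For every friction $\ga$ that allows running and locked solutions to coexist, we find the trapping probability per well up to a factor $1+o(1)$. The formula is uniform in the tilt, from the critical value $\al_\ga$ to any value below the one at which the wells disappear. It connects the geometric law of parameter $1/2$, found by Carinci and Luckhaus at $\al_\ga$ for small $\ga$, with an Eyring--Kramers law for the lifetime of the running state. At the critical tilt we also compute the first correction to $1/2$, for all these frictions, and show that it never vanishes.
\end{abstract}

\section{Introduction}

A Josephson junction in its resistive state, or a pendulum rotating under a constant torque, keeps running until a fluctuation stops it. The standard model (see \cite{Ri}, Chapter 11) is the Langevin equation
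\begin{equation}\label{eq:L}
\dot x=p,\qquad \dot p=f(x)-\ga p+\eps\dot w,\qquad f=-V',
\end{equation}
where $w$ is a Brownian motion, $\ga>0$ is the friction and
\[
V(x)=\cos(x-x_\al)-\al(x-x_\al),\qquad x_\al=\arcsin\al,\qquad 0<\al<1 .
\]
Without noise, running solutions appear at a critical tilt $\al_\ga$, where consecutive maxima of $V$ are joined by heteroclinic orbits. For $\al=\al_\ga$ and $\ga$ small, the main theorem of Carinci and Luckhaus \cite{CL} states that the number $\mathcal N$ of wells crossed satisfies
\begin{equation}\label{eq:CL}
(\tfrac12-C\eps^\theta)^{k+1}\le\Pe\{\mathcal N=k\}\le(\tfrac12+C\eps^\theta)^{k+1},
\end{equation}
with $\theta$ as in \eqref{eq:theta} below. Their method needs $\theta<(\sqrt3-1)/2$. They ask how the system passes from this fast trapping to the exponentially slow regime when $\al>\al_\ga$.

Limits such as the value $1/2$ belong to the theory of noisy heteroclinic networks of Bakhtin \cite{Ba}, which was extended to polynomially rare transitions in \cite{BCP}. For fixed $\al>\al_\ga$ the lifetime is a large deviation problem \cite{FW}. It has been studied by formal WKB methods \cite{BBMS,GT,KKSB}, and in the limit of vanishing friction by Cheng and Yip \cite{CY}. Prefactors for irreversible diffusions were derived in \cite{BR} by WKB arguments, assuming regularity of the quasipotential. Rigorous prefactors are known for kinetic transitions between two minima \cite{LRS}, and for elliptic diffusions leaving a domain with noncharacteristic boundary \cite{LMN}. These results do not cover the present situation, in which the noise is degenerate, the metastable state is a cycle, and this cycle collides with the saddle as $\al\downarrow\al_\ga$.

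We answer the question of \cite{CL} with a sharp formula for the whole bistable region. We also find the optimal form of \eqref{eq:CL} for every friction.

\subsection*{Deterministic orbits}

The maxima of $V$ are at $2k\pi$ and the minima at $(2k-1)\pi+2x_\al$. For $\eps=0$ an orbit $p=\wp(x)$ solves
\begin{equation}\label{eq:orbit}
\wp\wp'=f-\ga\wp .
\end{equation}
We use the following classical facts \cite{LHM}. There is $\ga_*>0$ such that, for $0<\ga<\ga_*$, exactly one tilt $\al_\ga\in(0,1)$ admits a solution of \eqref{eq:orbit} that is positive on $(0,2\pi)$ and vanishes at both ends. From now on $\wp$ denotes this heteroclinic orbit. One has $\al_\ga\to1$ as $\ga\uparrow\ga_*$. For $\al>\al_\ga$ there is exactly one positive $2\pi$-periodic solution $\wp_\al$, the running orbit. The bistable region is $\{\ga<\ga_*,\ \al_\ga<\al<1\}$. We let $\wp_{\al_\ga}$ be the periodic extension of $\wp$.

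\subsection*{The problem}

We fix any $\ga\in(0,\ga_*)$ and any $\bar\al\in(\al_\ga,1)$, and study \eqref{eq:L} with
\[
\al=\al_\ga+\de\in[\al_\ga,\bar\al],\qquad x(0)=-\pi,\qquad p(0)=\wp_\al(-\pi).
\]
The tilt may depend on $\eps$ in an arbitrary way.

\subsection*{Notation}

Positive constants $c,C$ may change from line to line and do not depend on $\al,\eps,k$. The symbols $\Oo$, $o$ and $\asymp$ (same order) are uniform in $\al$ and $k$. We write $\Phi(x)=(2\pi)^{-1/2}\int_x^\infty e^{-s^2/2}ds$, and $Z$ is a standard Gaussian variable.

Let $L=\ln^n\eps^{-1}$, where $n\ge1$ is a fixed integer on which constants may depend. An event, or an error in a probability, is \emph{negligible} if its size is $\Oo(\eps^{-C}e^{-L^3})$. We write $F\lesssim G$ or $F=\Ot(G)$ if $|F|\le L^CG$ outside a negligible event.

\subsection*{Basic parameters}

At $\al=\al_\ga$ let $\la>0$ and $-\mu=-\la-\ga$ be the eigenvalues of the saddle, and put
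\begin{equation}\label{eq:theta}
\theta=\ga/\la,\qquad \rho=1+\theta=\mu/\la .
\end{equation}
Then $\theta\to0$ as $\ga\to0$ and $\theta\to\infty$ as $\ga\uparrow\ga_*$. On $(0,2\pi)$ define
\[
g(x)=\wp(x)\exp\int_\pi^x\frac{\ga}{\wp},\qquad \Sigma(x)=\int_x^{2\pi}\frac{g^2}{\wp},\qquad \Sigma_0=\Sigma(0),\qquad g_1=\frac g{\sqrt\Sigma}.
\]
As $x\downarrow0$ we have $g(x)=c_-x^\rho(1+\Oo(x))$ and $g(2\pi-x)=c_+x^{1/\rho}(1+\Oo(x))$, with $c_\pm>0$. We set
\begin{gather*}
\kappa=\frac1{\sqrt{\Sigma_0}}\int_0^{2\pi}\frac g\wp,\qquad K_0=\frac{c_-}{c_+^{\rho}(\la+\mu)^{\theta}},\qquad K_1=K_0\,\Sigma_0^{\theta/2}\,\E|Z|^\rho,\\
K_2=\int_0^{2\pi}\Big(1-\frac\Sigma{\Sigma_0}\Big)\Big(\frac\Sigma{\Sigma_0}\Big)^{1/2}\frac{g_1'}{g_1^2\,\wp}\,dx .
\end{gather*}

For $\al>\al_\ga$ the relevant object is a path $X$ driven from the running state to a saddle by a braking force $u$:
\begin{equation}\label{eq:inst}
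\begin{gathered}
\ddot X+\ga\dot X=f(X)-u,\qquad \ddot u-\ga\dot u=f'(X)u,\qquad u>0,\quad X<x_\al\qquad(t\in\mathbb R),\\
(X,u)\to0\ \text{ as }t\to+\infty,\qquad 0<\inf_{t\le0}\dot X\le\sup_{t\le0}\dot X<\infty .
\end{gathered}
\end{equation}
We will show that this problem has exactly one solution up to time translation. We put
\[
J(\al)=\|u\|_{L^2(\mathbb R)},\qquad J(\al_\ga)=0 .
\]

\subsection*{Stopping times}

Fix $r$ with $0<2r<\min(x_{\al_\ga},\frac\pi2-x_{\bar\al})$. Let $l\in(-2\pi,-r)$ be the point on the other side of the well with $V(l)=V(-r)$. The \emph{trap} is the union of the translates by $2\pi\mathbb Z$ of
\[
\{(x,p):\ l\le x\le-r,\ \ \tfrac12p_+^2+V(x)\le V(-r)\},\qquad p_+=\max(p,0).
\]
In the trap the particle lies inside a well, and it either moves backwards or is too slow to climb out. Let $\T$ be the first entrance time in the trap, $\tau_y$ the first time at which $x=y$, and $T_k=\tau_{(2k-1)\pi}$. The number of wells crossed and the trapping probability at the $k$-th well are
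\[
N=\max\{k\ge0:\ T_k<\T\},\qquad q_k=\Pe\{N=k\mid N\ge k\}.
\]
In the setting of \cite{CL}, $N=\mathcal N$ outside a negligible event (Remark \ref{rem:CL}).

\subsection*{The Result}

\begin{thm}\label{TEO1}
Let $q=A(\al)\,\Phi(J(\al)/\eps)$, where $A(\al_\ga)=1$ and $A(\al)\asymp1$ is given by \eqref{eq:A} for $\al>\al_\ga$. Then
\[
\lim_{\eps\to0}\ \sup_{\al_\ga\le\al\le\bar\al}\ \ \sup_{k\ge\ln^2\eps^{-1}}\Big|\frac{q_k}q-1\Big|=0 .
\]
As $\de\downarrow0$, $A\to1$ and $J/\de\to\kappa$. For each $n$, both $q$ and $q_k$ equal $(1+o(1))\Phi(\kappa\de/\eps)$, uniformly in $k\ge1$ and $0\le\de\le\eps\ln^n\eps^{-1}$.
\end{thm}

\begin{thm}\label{TEO2}
Let $\al=\al_\ga$. Then $K_1,K_2\in(0,\infty)$ and, uniformly in $k\ge2$,
\[
q_k=\frac12-\frac{1+\Oo(\eps^c)}{\sqrt{2\pi}}\,\big(K_1\eps^\theta+K_2\,\eps\big).
\]
Moreover $q_0$ and $q_1$ are $\frac12+\Oo(\eps^\theta+\eps)$.
\end{thm}

Since $\Pe\{N=k\}=q_k\prod_{i<k}(1-q_i)$, the bounds \eqref{eq:CL} hold for $N$ and all $\ga<\ga_*$ with the exponent $\min(\theta,1)$. They fail for every larger exponent.

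\begin{coro}\label{coro}
Uniformly in $\al\in[\al_\ga,\bar\al]$, the total variation distance between the law of $N$ given $N\ge1$ and the geometric law $(q(1-q)^{k-1})_{k\ge1}$ tends to zero, and $q\,\E[N\mid N\ge1]\to1$. For fixed $\al>\al_\ga$,
\[
\E\T=(1+o(1))\,\frac{\sqrt{2\pi}\,J\,\Pi_\al}{A\,\eps}\;e^{J^2/2\eps^2},\qquad \Pi_\al=\int_0^{2\pi}\frac{dx}{\wp_\al}.
\]
\end{coro}

Thus the transition starts at $\de\asymp\eps$. At $\de=b\eps\sqrt{\ln\eps^{-1}}$ the particle crosses $\eps^{-\kappa^2b^2/2+o(1)}$ wells. The next statement shows that at time $\T$ the particle is really confined.

\begin{prop}\label{TEO0}
Uniformly in $\al\in[\al_\ga,\bar\al]$, with probability tending to one,
\begin{equation}\label{eq:conf}
x(\T)=2N\pi-r\qquad\text{and}\qquad\tfrac12p(\T)^2+V(x(\T))\le V(2N\pi)-c .
\end{equation}
\end{prop}

We claim no uniformity as $\ga\to0$ or $\al\to1$. The exact form of the potential is used in Section \ref{sec:det}.

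\section{Definitions}\label{sec:def}

\subsection*{Dynamics near the saddles}

On $[-2r,x_\al]$ the force $f=\al+\sin(x-x_\al)$ is increasing and convex. Let $\tilde f$ be its $C^1$ extension that is affine on each side of this interval. Then $\tilde f$ is convex and $c\le\tilde f'\le1$. Consider the auxiliary system
\begin{equation}\label{eq:aux}
\dot x=p,\qquad dp=(\tilde f(x)-\ga p)\,dt+dU,\qquad U(0)=0 .
\end{equation}
For $U=0$ the slope $\omega$ of an orbit solves $\dot\omega=\tilde f'-\ga\omega-\omega^2$. Along the stable and the unstable manifold of the origin, $\omega$ therefore stays between the corresponding roots for $\tilde f'=c$ and $\tilde f'=1$. These manifolds are thus graphs $\wp^s,\wp^u$ over $\mathbb R$, and
\[
a_+:=-\ga-(\wp^s)'\in[c,C],\qquad a_-:=\ga+(\wp^u)'\in[\ga+c,C],\qquad p_s:=\wp^s(-r)\asymp1 .
\]
The variables $z=p-\wp^s(x)$ and $v=p-\wp^u(x)$ satisfy $(z-v)/x\in[c,C]$ and, exactly,
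\begin{equation}\label{eq:zv}
dz=a_+(x)z\,dt+dU,\qquad dv=-a_-(x)v\,dt+dU .
\end{equation}
With $\|U\|_j=\sup_{t\ge0}|U(t)|/(1+t)^j$, integration by parts gives
\begin{equation}\label{eq:zv2}
\big|z(t)e^{-\int_0^ta_+}-z(0)\big|\le C\|U\|_1,\qquad \big|v(t)-v(0)e^{-\int_0^ta_-}\big|\le C(1+t)\|U\|_1 .
\end{equation}

\subsection*{Dynamics over many periods}

Let $x^\sharp(t)=\max_{s\le t}x(s)$, and let $\chi(t)$ be the indicator of $\{x(t)=x^\sharp(t),\ p(t)>0\}$. Then $dx^\sharp=\chi p\,dt$. We write $\hat p(y)=p(\tau_y)$ for the velocity at the first passage through $y$.

\begin{lemma}\label{lem:ladder}
Let $\dot x=p$ and $dp=(f(x)-\ga p)dt+dU$, with $U$ a continuous semimartingale and $p(0)\ge0$. Let $m\ge0$ be a $C^1$ function of the position. Then
\begin{equation}\label{eq:lad}
\big[\tfrac12mp^2\big]_0^t\ge\int_0^t\chi\,d\big(\tfrac12mp^2\big).
\end{equation}
Suppose that $m'>0$, and put $P=(\ga m+\frac12m^2)/m'$ and $D_t=\int_{x(0)}^{x^\sharp(t)}(mf-\frac12m'P^2)\,dx$. If $U=\eps w$, then
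\begin{equation}\label{eq:lad2}
\exp\big(-\eps^{-2}[\tfrac12mp^2]_0^t\big)\le\mathcal Z_t\,e^{-D_t/\eps^2-\mathcal Q_t},\qquad \mathcal Q_t=\frac12\int_0^t\chi\Big(m+\frac{m'p\,(p-P)^2}{\eps^2}\Big)ds\ge0,
\end{equation}
where $\mathcal Z$ is the exponential martingale of $-\eps^{-1}\int\chi mp\,dw$. Equality holds if $p>0$ on $[0,t]$. If $U$ is absolutely continuous, then
\begin{equation}\label{eq:lad3}
\tfrac12\int_0^t\dot U^2ds\ge D_t-\big[\tfrac12mp^2\big]_0^t .
\end{equation}
\end{lemma}

\pf Consider the successive time intervals that begin when $x=x^\sharp$ and $p\ge\vk>0$, and end at the next zero of $p$. The indicator $\chi^\vk$ of their union tends to $\chi$ pointwise as $\vk\to0$. The process $\frac12mp^2$ is nonnegative and vanishes at the end of each interval. If $p(0)>0$ and $\vk$ is small, the first interval begins at time $0$. So \eqref{eq:lad} holds with $\chi^\vk$, and by dominated convergence with $\chi$. The other claims follow from It\^o's formula, written as
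\[
d(\tfrac12mp^2)=(mf-\tfrac12m'P^2)p\,dt+\big(mp\,dU+\tfrac12m^2p^2dt\big)+\tfrac12m'p(p-P)^2dt+\tfrac12m\,d\langle U\rangle,
\]
and from $mp\dot U+\frac12m^2p^2\ge-\frac12\dot U^2$. \qed

\subsection*{The optimal path}

We fix the time origin in \eqref{eq:inst} by $X(0)=-r$ and write
\[
P=\dot X,\qquad m=u/P,\qquad \phi=\|u\|_{L^2(0,\infty)},\qquad \hat u=u/\phi .
\]
The values at $t=0$ are $u_0,P_0,m_0,\hat u_0$. As long as $P>0$ we also regard $P$ and $m$ as functions of the position, and a prime denotes $d/dx$. The following is proved in Section \ref{sec:det}.

\begin{prop}\label{prop:inst}
For $\al_\ga<\al\le\bar\al$, problem \eqref{eq:inst} has exactly one solution with $X(0)=-r$. Its velocity changes sign once, at a time $t_*>0$, and
\begin{equation}\label{eq:m}
m(t)=\frac{2\ga}{e^{\ga(t_*-t)}-1},\qquad \dot m=\ga m+\tfrac12m^2>0 .
\end{equation}
We have $c\de\le m_0\le C$, $\ u_0\asymp\phi\asymp J\asymp m_0$, $\ |P|\le C$, $\ u\le Cm_0e^{-c|t|}$, and $m(x)\le m_0e^{c(x+r)}$ for $x\le-r$. Moreover
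\begin{gather}
\phi\le\hat u_0(P_0-p_s),\label{eq:gap}\\
0<X_*:=X(t_*)\le x_\al-c,\label{eq:turn}\\
\int_{\mathbb R}u\,[f(X+s)-f(X)]\,dt\ge c\,m_0(1-\cos s)\qquad\text{for all }s\in\mathbb R.\label{eq:shift}
\end{gather}
\end{prop}

By \eqref{eq:m}, the functions $m$ and $P$ are related as in Lemma \ref{lem:ladder}. Put $\ell_s=uf(X+s)-\frac12\dot mP^2$. Differentiating $\frac12mP^2=\frac12uP$ gives $\ell_0-\frac12u^2$, so that
\begin{equation}\label{eq:ell}
\int_{-\infty}^{-r}(mf-\tfrac12m'P^2)\,dx=\int_{-\infty}^0\ell_0\,dt=\tfrac12(J^2-\phi^2+m_0P_0^2),\qquad \int_{\mathbb R}\ell_0\,dt=\tfrac12J^2 .
\end{equation}

Two Gaussian processes describe the fluctuations around $X$. For $t\le0$ let
\[
Y(t)=\int_{-\infty}^te^{-\int_s^t(\ga+m)}P(s)\,dB_s,\qquad \sigma(t)^2=\E Y(t)^2,
\]
with $B$ a Brownian motion. For $t\ge0$ let $\zeta=\int_0^\infty\hat u\,dw$ and $w^\perp(t)=w(t)-\zeta\int_0^t\hat u$. Then $\zeta$ is standard Gaussian and independent of $w^\perp$. Let $\Xi_y$ be the solution of polynomial growth (Lemma \ref{lem:bvp}) of
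\[
\ddot\Xi+\ga\dot\Xi=f'(X)\Xi+\dot w^\perp-y\,\hat u_0\hat u,\qquad \Xi(0)=0 .
\]
The prefactor in Theorem \ref{TEO1} is
\begin{equation}\label{eq:A}
A=\frac J\phi\;\E\Big[e^{-\mathcal S}\,\Gamma\Big(\frac{Y(0)}{P_0}\Big)\Big],
\end{equation}
where
\[
\mathcal S=\frac12\int_{-\infty}^0\Big(m+\frac{\dot mY^2}{P^2}\Big)dt,\qquad \Gamma(y)=\E\exp\Big(-\frac{\hat u_0^2-m_0}2\,y^2-\frac12\int_0^\infty uf''(X)\,\Xi_y^2\,dt\Big).
\]
Since $m_0P_0=\hat u_0\phi$, \eqref{eq:gap} gives $\hat u_0^2-m_0\ge c$. By \eqref{eq:turn}, $f''(X)\ge0$ for $t\ge0$. Hence $\Gamma\le1$.

\subsection*{Remarks}

The optimal path passes over the barrier, turns at $X_*$ and climbs back. Up to the point $-r$ its cost is convex in the energy, which is the content of Lemma \ref{lem:ladder}. Afterwards the cost is convex in the position, because the path stays where $f$ is convex. Inequality \eqref{eq:shift} rules out distant turning points.

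Some ingredients come from earlier work. Soskin \cite{So} described the extremal paths of \eqref{eq:L} by a time-dependent friction of the form \eqref{eq:m}. The division into stable and critical intervals below follows \cite{CL}, and the power law in Proposition \ref{prop:crit} is the mechanism of \cite{Ba,CL}. Test functions of the form $\Phi(G/\eps)$ go back to Kramers; see \cite{LM} for their use without reversibility. Splitting a Gaussian variable along the optimal direction is familiar from the asymptotics of normal integrals \cite{Br}.

\section{Proof of the main result}\label{sec:main}

Here we prove the results of the Introduction. The propositions stated along the way are proved in Sections \ref{sec:var} and \ref{sec:err}. Let $\mathcal L_k$ be the law of $p(T_k)$ given $N\ge k$.

\begin{prop}\label{prop:conc}
{\rm(a)} If $q_i\le3/4$ for all $i<k$, then $p-\wp_\al(-\pi)\lesssim\eps$ under $\mathcal L_k$.

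{\rm(b)} Suppose that $\de\ge\eps L^{C_0}$ with $C_0$ large. If the particle starts at $-\pi$ with such a velocity, then trapping before it reaches $\pi$ is negligible.
\end{prop}

\subsection*{Tilts close to the critical one}

Let $\de\le\eps L$. We move the origin by $d_\al=x_\al-x_{\al_\ga}=\Oo(\de)$, so that the force becomes the critical force plus $\de$. Fix
\begin{equation}\label{eq:nu}
\eta=\eps^\nu,\qquad \frac12<\nu<\frac\rho{1+\rho}.
\end{equation}
Then $\eps/\eta$, $\ \eps^\rho\eta^{-1-\rho}$ and $\eps\eta^{-1-1/\rho}$ are positive powers of $\eps$, and $\eta^\rho\le\eps^c(\eps^\theta+\eps)$. In each period, identified with $(0,2\pi)$, we use the variable
\[
M=g(x)\,(p-\wp(x)).
\]
A starting point is \emph{regular} if its position $x_0$ is $\eta$ or $\pi-d_\al$, and the value $M_0$ of $M$ satisfies $M_0\lesssim\eps^\rho+\eps x_0^\rho$. The points in Proposition \ref{prop:conc}(a) are regular by Lemma \ref{lem:split}(a).

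\begin{prop}\label{prop:stable}
From a regular point, outside a negligible event, the particle reaches $2\pi-\eta$ without being trapped, and $M\lesssim\eps^\rho+\eps x^\rho$ on the way. On an enlarged probability space, the final value of $M$ is
\[
M_1=M_0+\de\int_{x_0}^{2\pi}\frac g\wp+\eps\sqrt{\Sigma(x_0)}\,Z+\Oo(\eps^{1+c}).
\]
\end{prop}

\begin{prop}\label{prop:crit}
Start at $2\pi-\eta$ with $M=M_1\lesssim\eps$. Outside a negligible event, one of the following occurs.

{\rm(i)} $M_1\le\eps^{1+c}$, and the particle turns back before $2\pi+\eta$ and is trapped as in \eqref{eq:conf}.

{\rm(ii)} $M_1\ge-\eps^{1+c}$, and the particle reaches $2\pi+\eta$ before $\T$, at a regular point with
\begin{equation}\label{eq:out}
M=K_0(M_1)_+^\rho+\Oo(\eps^{\rho+c})+\Ot(\eps\eta^\rho).
\end{equation}
\end{prop}

\begin{prop}\label{prop:second}
Let $\de=0$. From $(\pi,\wp(\pi))$ the probability of case {\rm(i)} is $\frac12+\Oo(\eps^\theta+\eps)$. From a regular point with $x_0=\eta$ it is
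\[
\frac12-\frac1{\sqrt{2\pi}}\Big(\frac{M_0}{\eps\sqrt{\Sigma_0}}+K_2\eps\Big)+\Oo\big(\eps^c(\eps^\theta+\eps)\big).
\]
\end{prop}

The initial point has $M_0\ge0$ by Lemma \ref{lem:split}(a), so $q_0\le\frac12+o(1)$. Let $k\ge1$ and suppose that $q_i\le3/4$ for $i<k$. Start from $\mathcal L_{k-1}$. The event $\{N\ge k\}$ then has probability at least $1/4$. Up to a negligible event it coincides with case (ii), which leaves the particle at a regular point with $x_0=\eta$ and $M_0=\Oo(\eps^{1+c})$. We apply Propositions \ref{prop:stable} and \ref{prop:crit} once more and obtain $q_k=\Phi(\kappa\de/\eps+\Oo(\eps^c))$ up to a negligible error. Since $\de/\eps\le L$, this gives
\begin{equation}\label{eq:near}
q_k=(1+\Oo(\eps^c))\,\Phi(\kappa\de/\eps)\qquad(k\ge1,\ \de\le\eps L).
\end{equation}
In particular $q_k\le3/4$, so \eqref{eq:near} holds for all $k\ge1$ by induction.

\pf[ of Theorem \ref{TEO2}] For $k=0,1$ use Proposition \ref{prop:second} and \eqref{eq:out}, noting that $M_1=\eps\sqrt{\Sigma(\pi)}Z+\Oo(\eps^{1+c})$ at the first saddle. For $k\ge2$ start from $\mathcal L_{k-2}$. Given $N\ge k-1$, the particle approaches the saddle $2(k-1)\pi$ with $M_1=\eps\sqrt{\Sigma_0}Z+\Oo(\eps^{1+c})$. Up to probability $\Oo(\eps^c)$, it passes exactly when $Z>0$. By \eqref{eq:out}, after a negligible event is discarded, the mean of the next $M_0$ given $N\ge k$ is
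\[
K_0(\eps\sqrt{\Sigma_0})^\rho\,\E|Z|^\rho+\Oo\big(\eps^{1+c}(\eps^\theta+\eps)\big).
\]
Proposition \ref{prop:second} now gives the expansion. Clearly $K_1>0$, and $0<K_2<\infty$ by Lemma \ref{lem:g}. \qed

\begin{remark}\label{rem:CL}
In \cite{CL} the outcome at the $k$-th saddle is the sign of $p+\mu(x-2k\pi)$ when its modulus reaches a level $\eta_\eps\gg\sqrt\eps\gg\eta$, after $p-\la(x-2k\pi)$ has dropped to $\eta_\eps$. The proofs of Propositions \ref{prop:stable} and \ref{prop:crit} show that this quantity is $o(\eta_\eps)$ until the particle leaves the critical interval. Afterwards it is at most $\Oo(\eta)$ in case (i), and positive in case (ii). Since $\{N>L^4\}$ is negligible, so is $\{\mathcal N\ne N\}$.
\end{remark}

\subsection*{The other tilts}

Now take $n=1$ and $\de\ge\eps L^{C_0}$, so that $\phi/\eps\to\infty$. By Proposition \ref{prop:conc} and induction, every $q_k$ is negligible and every $\mathcal L_k$ is concentrated as in (a). We start the particle at $x_0=-\pi-2\pi j$, where $|j-L^2|\le2$, with a velocity $p_0\ge0$. We apply Lemma \ref{lem:ladder} with the function $m$ of the optimal path. Note that $m(x_0)$ is smaller than any power of $\eps$. Let $\tilde\Pe$ be the law with density $\mathcal Z$ up to time $\tau_{-r}$. Under $\tilde\Pe$ the friction is $\ga+\chi m$.

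\begin{prop}\label{prop:fluct}
Let $p_0-\wp_\al(x_0)\lesssim\eps$. With $\tilde\Pe$-probability tending to one, $\tau_{-r}<\T$ and $p>0$ on $[0,\tau_{-r}]$. There is a coupling in which $\mathcal Q_{\tau_{-r}}-\mathcal S$ and $(\hat p(-r)-P_0)/\eps-Y(0)/P_0$ tend to zero in probability.
\end{prop}

\begin{prop}\label{prop:return}
For $p>0$ let $h(p)$ be the probability that the particle, started at $(-r,p)$, comes back to $-r$ before reaching $x_\al$. Write
\[
h(p)=\Phi(\phi/\eps)\,\exp\Big(-\frac{m_0(p^2-P_0^2)}{2\eps^2}\Big)\,\Gamma_\eps\Big(\frac{p-P_0}\eps\Big).
\]
Then $\Gamma_\eps\le C$, and $\Gamma_\eps-\Gamma\to0$ uniformly on bounded sets. The same is true if the energy at the return is required to be at most $V(0)-c$.
\end{prop}

\begin{prop}\label{prop:far}
For every $p_0\ge0$, $\ \Pe\{x_\al\le x^\sharp(\T)<l+2\pi\}\le e^{-(J^2+c)/2\eps^2}$.
\end{prop}

\noindent{\bf Conclusion of the proof of Theorem \ref{TEO1}.} By the Markov property, \eqref{eq:lad2} and \eqref{eq:ell},
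\begin{align*}
\Pe\{-r<x^\sharp(\T)<x_\al\}&=\E\big[h(\hat p(-r));\ \tau_{-r}<\T\big]\\
&\le(1+o(1))\,\Phi(\phi/\eps)\,e^{-(J^2-\phi^2)/2\eps^2}\ \tilde\E\Big[e^{-\mathcal Q_{\tau_{-r}}}\,\Gamma_\eps\Big(\frac{\hat p(-r)-P_0}\eps\Big);\ \tau_{-r}<\T\Big].
\end{align*}
The factor in front of the expectation is $(1+o(1))(J/\phi)\Phi(J/\eps)$. Since $A\asymp1$ by Lemma \ref{lem:var}, the probability is at most $Cq$ for every $p_0$. For bounded $p_0$ the reverse inequality holds if the expectation is restricted to paths with $p>0$. The function $\Gamma$ is locally Lipschitz, uniformly in $\al$, because $\Xi_y$ is affine in $y$. Propositions \ref{prop:fluct} and \ref{prop:return} therefore give
\begin{equation}\label{eq:mainterm}
\Pe\{-r<x^\sharp(\T)<x_\al\}=(1+o(1))\,q\qquad\text{if }p_0-\wp_\al(x_0)\lesssim\eps .
\end{equation}

Next suppose that $y=x^\sharp(\T)\in[l,-r]$. The point $(y,0)$ lies in the trap, so $x(\T)=y$, $\ p(\T)\ge0$ and $\frac12p(\T)^2\le V(-r)-V(y)$. Integration by parts gives
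\[
-\int_y^{-r}mf\,dx=m(y)(V(-r)-V(y))+\int_y^{-r}m'\,(V(-r)-V)\,dx\ge\tfrac12m(y)p(\T)^2 .
\]
By \eqref{eq:ell} and \eqref{eq:gap} it follows that
\[
D_\T-[\tfrac12mp^2]_0^\T\ge\tfrac12\big(J^2+\phi(\hat u_0P_0-\phi)\big)-o(\eps^2)\ge\tfrac12(J^2+cm_0).
\]
So \eqref{eq:lad2} bounds the probability of this case by $e^{-(J^2+cm_0)/2\eps^2}$. This bound and the one in Proposition \ref{prop:far} are $o(q)$, because $m_0\ge\eps$ and $q\ge c\,\eps\,e^{-J^2/2\eps^2}$.

The intervals $[l,-r]$ and $[x_\al,l+2\pi)$, with their translates by one period, cover $[-\pi,\pi]\setminus(-r,x_\al)$. Take $j=\lceil L^2\rceil$ and $k\ge j$, and integrate over $p_0$ with respect to $\mathcal L_{k-j}$. We obtain $\Pe\{N=k\mid N\ge k-j\}=(1+o(1))q$. Since $\Pe\{N\ge k\mid N\ge k-j\}\to1$,
\begin{equation}\label{eq:farres}
q_k=(1+o(1))\,q\qquad(k\ge\ln^2\eps^{-1},\ \ \de\ge\eps\ln^{C_0}\eps^{-1}).
\end{equation}

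It remains to match \eqref{eq:near} with \eqref{eq:farres}. Let $\de\to0$ and $\eps=\de/\ln^n\de^{-1}$, with any $n>C_0$. Both formulas apply, so
\begin{equation}\label{eq:match}
A\,\Phi(J/\eps)=(1+o(1))\,\Phi(\kappa\de/\eps).
\end{equation}
As $A\asymp1$, we get $J^2-\kappa^2\de^2=\Oo(\eps^2)$. Hence $J=\kappa\de(1+\Oo(\ln^{-2n}\de^{-1}))$ for every $n$. This implies $\Phi(J/\eps)=(1+o(1))\Phi(\kappa\de/\eps)$ whenever $\de/\eps$ is bounded by a power of $\ln\eps^{-1}$. Then \eqref{eq:match} gives $A\to1$. The theorem follows from \eqref{eq:near} and \eqref{eq:farres}. \qed

\pf[ of Corollary \ref{coro}] In the range of \eqref{eq:near}, $q_k/q\to1$ uniformly in $k\ge1$. In the range of \eqref{eq:farres} this holds for $k\ge j$, while $jq+\sum_{k<j}q_k\to0$. The statements on $N$ follow from $\Pe\{N=k\}=q_k\prod_{i<k}(1-q_i)$. Further, $\E\T=\sum_k\Pe\{N\ge k\}\,\E_{\mathcal L_k}S$, where $S=\tau_\pi\wedge\T$ for a particle started at $-\pi$. Fix $\al>\al_\ga$. By Proposition \ref{prop:conc}(a) and continuous dependence on the data, $\{|S-\Pi_\al|>\vk\}$ is negligible for each $\vk>0$. Lemma \ref{lem:time} gives $\E S^2\le CL^2$. Hence $\E_{\mathcal L_k}S\to\Pi_\al$ uniformly in $k$, and $\E\T=(1+o(1))\Pi_\al/q$. \qed

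\pf[ of Proposition \ref{TEO0}] In the range of \eqref{eq:near}, given $N\ge k$, it is negligible that $N=k$ and \eqref{eq:conf} fails. We sum over $k$, using $\E N\le e^{CL^2}$. In the range of \eqref{eq:farres}, the last assertion of Proposition \ref{prop:return} shows that \eqref{eq:mainterm} remains true when \eqref{eq:conf} is imposed. Since $\Pe\{N<j\}\to0$, the claim follows. \qed

\section{Deterministic paths}\label{sec:det}

In this section we prove Proposition \ref{prop:inst} and the positivity of $K_2$. Let $\wp^*(x)=\wp_{\al_\ga}(x-d_\al)$. It solves \eqref{eq:orbit} with force $f-\de$.

\begin{lemma}\label{lem:split}
{\rm(a)} $0\le\wp_\al^2-\wp^{*2}\le C\de$.

{\rm(b)} Let $\de>0$, and let $0<Q\le C$ solve $QQ'=f-(\ga+m)Q$ on $[-2\pi,-r]$, for a function $m$ with $mQ\le\de/2$. Then $Q(-r)\ge p_s+c\de$. In particular $\wp_\al(-r)\ge p_s+c\de$.
\end{lemma}

\pf The difference $\Delta=\frac12(Q^2-\wp^{*2})$ solves $\Delta'=\de-mQ-2\ga\Delta/(Q+\wp^*)$. For (a) take $Q=\wp_\al\le2/\ga$ and evaluate at the extrema of $\Delta$. In (b), $\Delta$ is positive at $d_\al-2\pi$ and stays positive. On $[-2r,-r]$ we have $\Delta'\ge\de/2-C\Delta$, so $Q(-r)\ge\wp^*(-r)+c\de$. Finally take $Q=\wp^s$ and $m=0$ on $[-r,0]$. Then $\Delta(0)<0$, which forces $\Delta(-r)<0$, that is $p_s<\wp^*(-r)$. \qed

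\begin{lemma}\label{lem:forward}
Replace $f$ by $\tilde f$ in the two equations of \eqref{eq:inst}. For each $u_0\ge0$ there is exactly one bounded solution on $[0,\infty)$ with $X(0)=-r$ and $u(0)=u_0$. It depends continuously on $(\al,u_0)$ and tends to zero exponentially. For $u_0>0$ it satisfies \eqref{eq:m} with some $t_*>0$, as well as \eqref{eq:gap} and
\[
c\le-\dot u/u\le C,\qquad P_0-p_s\asymp u_0,\qquad 0<X_*\le Cu_0 .
\]
As a function of $u_0$, $P_0$ is strictly increasing and $m_0$ is nondecreasing.
\end{lemma}

\pf Given $u$, Lemma \ref{lem:bvp} provides a bounded solution $X$ of the first equation, and then the decaying solution of the second with initial value $u_0$. This maps the compact convex set $\{0\le u\le u_0e^{-ct},\ \mathrm{Lip}(u)\le Cu_0\}$ continuously into itself. Schauder's theorem gives a solution. By \eqref{eq:zv} and boundedness, $z(t)=\int_t^\infty e^{-\int_t^sa_+}u(s)\,ds\asymp u(t)$, and $v$ decays exponentially. This gives the decay of $(X,P)$ and $P_0-p_s=z(0)\asymp u_0$.

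Take two solutions, marked by superscripts. Since $\tilde f$ is convex, $X^{(2)}-X^{(1)}$ solves the linear equation with coefficient $\tilde f'(X^{(1)})$ and a forcing $\dot U\ge u^{(1)}-u^{(2)}$. By \eqref{eq:adj},
\begin{equation}\label{eq:mono}
u_0^{(1)}\big(P_0^{(2)}-P_0^{(1)}\big)\le\int_0^\infty u^{(1)}\big(u^{(2)}-u^{(1)}\big)dt\le\phi^{(1)}\big(\phi^{(2)}-\phi^{(1)}\big).
\end{equation}
Adding the symmetric inequality gives $(u_0^{(2)}-u_0^{(1)})(P_0^{(2)}-P_0^{(1)})\ge\|u^{(2)}-u^{(1)}\|_{L^2}^2$. This proves uniqueness, hence continuity by compactness, and the monotonicity of $P_0$. The choice $u^{(2)}=0$ in \eqref{eq:mono} gives \eqref{eq:gap}. By \eqref{eq:mono}, $\phi$ is a convex function of $P_0$ with subgradient $\hat u_0$, and it vanishes at $p_s>0$. So $m_0=\hat u_0\phi/P_0$ is nondecreasing.

The quantity $P\dot u-\tilde f(X)u+\frac12u^2$ is conserved and vanishes at $+\infty$. Hence $\frac d{dt}(P/u)=-\ga P/u-\frac12$, which is \eqref{eq:m}. After $t_*$ the path decreases to $0$, so $X_*>0$. Finally $X_*\le Cz(t_*)\le Cu_0$. \qed

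\medskip
We continue these solutions to the left of $-r$ with the true force:
\begin{equation}\label{eq:back}
(\tfrac12P^2)'=f-(\ga+m)P,\qquad m'=(\ga m+\tfrac12m^2)/P .
\end{equation}
In the backward direction this system is cooperative. Thus, if $P^{(2)}>P^{(1)}$ and $m^{(2)}\ge m^{(1)}$ at one point, the order persists to the left, and there
\begin{equation}\label{eq:coop}
-\big(\tfrac12(P^{(2)})^2-\tfrac12(P^{(1)})^2\big)'\ge\ga\big(P^{(2)}-P^{(1)}\big).
\end{equation}
We call $u_0>0$ \emph{admissible} if $P$ stays positive on $(-\infty,-r]$. The intervals $|x+2\pi i|\le r$, $i\ge1$, are called \emph{boxes}.

\begin{lemma}\label{lem:box}
Let $u_0\le C$ be admissible. Then $u_0\ge c\de$, and $P\ge c$ on $(-\infty,-r]$ outside the boxes. In a box, with $s$ the time elapsed since the entrance,
\begin{equation}\label{eq:box}
s\le C\ln(C/m_0),\qquad P\ge cm_0,\qquad P^2\ge c\,m_0e^{-\ga s}.
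\end{equation}
If $P\le2/\ga$, then also $P(s')\le C(e^{-(\ga+c)s'}+P(s))$ for $0\le s'\le s$.
\end{lemma}

\pf On $[-2\pi,-r]$ we have $P\le C$ and $mP\le Cu_0$. Either $Cu_0>\de/2$, or Lemma \ref{lem:split}(b) gives $P_0-p_s\ge c\de$. In both cases $u_0\ge c\de$. By \eqref{eq:back} there is also a constant $\vartheta<1$ with $m\le\vartheta m_0$ in all boxes.

We have $P(x-2\pi)\ge P(x)$ for $x\le-r$. Otherwise \eqref{eq:coop}, applied to the solution and its translate, would make $P^2$ drop by a fixed amount in each period to the left. So every box is entered with velocity at least $P_0$.

Let $\bar z,\bar v,\bar a_\pm$ be the quantities of \eqref{eq:zv} for the friction $\bar\ga=\ga+\vartheta m_0$. For $0\le t<t_*$ we have $\dot{\bar z}\le\bar a_+\bar z-(1-\vartheta)m_0P$, and $\bar z(t_*)>0$. Since $P\ge p_s/2$ during a time $c$, it follows that $\bar z\ge cm_0$ at $t=0$. Therefore $\bar z\ge cm_0$ and $\bar v\ge c$ at the entrance of each box, translated to $[-r,r]$. Inside the box
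\[
\dot{\bar z}\ge\bar a_+\bar z,\qquad \dot{\bar v}\ge-\bar a_-\bar v,\qquad \bar a_+-\bar a_-=-\bar\ga+\Oo(|x|).
\]
So $\bar z$ and $\bar v$ stay positive. This gives $P\ge c|x|$, hence $\int|x|\,ds\le C$ and $\bar z,\bar v\le CP$. From $P\ge c\bar z\ge cm_0e^{cs}$ and $\int P\,ds\le2r$ we get the first two bounds in \eqref{eq:box}. They imply $(\bar\ga-\ga)s\le C$, and so $P^2\ge c\bar z\bar v\ge cm_0e^{-\ga s}$. For the last assertion use $P\le v\le Ce^{-(\ga+c)s'}$ if $x(s')\le0$, and $P(s')\le\bar z(s')\le\bar z(s)$ otherwise.

Between the boxes, that is on a translate of $[r,2\pi-r]$, we know that $P\ge c$ at both ends. At an interior minimum, \eqref{eq:back} gives $f=(\ga+m)P>0$ and $f'\ge m'P>0$. At such a point $f\ge f(r)$, so $P\ge c$. \qed

\pf[ of Proposition \ref{prop:inst}] \emph{Existence and uniqueness.} Consider the set of $u_0>0$ for which $P$ exceeds $2/\ga$ at some $x\le-r$ before vanishing. It is open and contains all $u_0\ge C$. Since $f\le2$, the function $P$ then keeps growing to the left, so these values are admissible. By Lemma \ref{lem:box} their infimum is at least $c\de$ and is admissible. It does not belong to the set, so $P\le2/\ga$ for this value. Once \eqref{eq:turn} is proved, this is a solution of \eqref{eq:inst}. The bounds listed after \eqref{eq:m} follow from the two lemmas and \eqref{eq:back}.

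For any solution of \eqref{eq:inst} the conserved quantity vanishes, so \eqref{eq:m} holds and $-r\le X<x_\al$ for $t\ge0$. It is therefore one of the solutions of Lemma \ref{lem:forward}. Two of these are ordered at $-r$. If both had bounded $P$, then by \eqref{eq:coop} the difference of the squares would grow exponentially to the left. This proves uniqueness.

\emph{The turning point.} Suppose that $X_*\ge x_\al$. For $x<x_\al$ put $\Lambda=\ga P+\frac12u=(\ga+\frac m2)P$. From $\dot u=m(f-\frac12u)$ we get
\[
\ga u-\dot u=m(\Lambda-f),\qquad \Lambda\Lambda'=(\ga+\tfrac m2)^2(f-\Lambda).
\]
Let $W>0$ solve $W'/W=2(\ga+\frac m2)^2/(\Lambda+\al)$, so that $W'\ge cW$. Then
\[
\tfrac12W(x)\big(\Lambda(x)^2-\al^2\big)=\int_{-\infty}^xW\,(\ga+\tfrac m2)^2\sin(y-x_\al)\,dy .
\]
The weight in front of the sine is strictly increasing. Pairing each $y$ at which the sine is negative with $y-\pi$, we see that the integral has a limit in $[-\infty,0)$ as $x\uparrow x_\al$. So $\Lambda<\al$ near $x_\al$. On the other hand $\dot u<0$ for $t\ge0$, which gives
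\[
\Lambda>f+\ga P\ge\al-(x_\al-x)+\ga P .
\]
Now $P(x)/(x_\al-x)\to\infty$ as $x\uparrow x_\al$. This holds also if $X_*=x_\al$, because $\dot P(t_*)=-\frac12u(t_*)\ne0$. We have reached a contradiction, so $X_*<x_\al$.

For the uniformity in \eqref{eq:turn}, take a convergent sequence of pairs $(\al,u_0)$. If $u_0\to0$, then $X_*\to0$. Otherwise the limit is admissible by Lemma \ref{lem:box} and has $P\le2/\ga$, so the argument just given applies to it.

\emph{Translations.} We have $f(X+s)-f(X)=f'(X)\sin s+f''(X)(1-\cos s)$, and $\int uf'(X)\,dt=[\dot u-\ga u]_{-\infty}^{\infty}=0$. Moreover $\sin(X_*-X)=f'(X_*)f''(X)-f''(X_*)f'(X)$. Write $u=mP$ and integrate by parts on each side of $t_*$:
\[
f'(X_*)\int uf''(X)\,dt=\int u\sin(X_*-X)\,dt=\int\dot m\,\big(1-\cos(X_*-X)\big)dt+2\ga(1-\cos X_*).
\]
All terms on the right are nonnegative, and the times $-c\le t\le0$ contribute at least $cm_0$. Since $0<f'(X_*)\le1$, \eqref{eq:shift} follows. \qed

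\medskip
On $(-\infty,-r]$ the bounded function $\Delta=\frac12(\wp_\al^2-P^2)$ solves $\Delta'=mP-2\ga\Delta/(\wp_\al+P)$. Hence
\begin{equation}\label{eq:cycle}
0\le\wp_\al^2-P^2\le Cm\qquad(x\le-r).
\end{equation}
In particular $\wp_\al\ge c$ at distance at least $r$ from $2\pi\mathbb Z$.

We return to $\al=\al_\ga$. Put $a=\ga+\wp'=f/\wp$, so that $\wp g'=ag$. Define
\[
g_2=\frac{g^2}{\Sigma^{5/2}}\int_x^{2\pi}\frac{\Sigma^{5/2}g_1'}{g^2\wp},\qquad g_0=\frac1{\sqrt\Sigma}\int_x^{2\pi}\frac{\sqrt\Sigma\,g_2}\wp .
\]
Differentiation gives
\begin{equation}\label{eq:g}
\wp g_1'=(a+\tfrac12g_1^2)g_1,\qquad \wp g_2'=(2a+\tfrac52g_1^2)g_2-g_1',\qquad \wp g_0'=\tfrac12g_1^2g_0-g_2 .
\end{equation}

\begin{lemma}\label{lem:g}
The functions $\wp,g_0,g_1,g_2$ extend analytically across $2\pi$, with $g_1(2\pi)=\sqrt{2\la}$. As $x\downarrow0$ we have $g_2=\Oo(x^\theta)$, $\ |g_2'|+|g_0'|=\Oo(x^{\theta-1})$ and $g_0=K_2+\Oo(x^\theta)$. Moreover $0<K_2<\infty$.
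\end{lemma}

\pf Near $2\pi$ the graph of $\wp$ is the analytic stable manifold, and $\wp'(2\pi)<0$. Consider $\wp y'=b_1y+b_2$ with analytic coefficients and $b_1(2\pi)>0$. The point $2\pi$ is a regular singular point with negative exponent, so exactly one solution is bounded there, and it is analytic. We apply this in turn to $g_1^{-2}$, $g_2$ and $g_0$, for which $b_1(2\pi)$ is $2\la$, $3\la$ and $\la$.

Near $0$ we have $g\asymp x^\rho$ and $g_1'=\Oo(x^\theta)$. The stated bounds follow from the definition of $g_2$ and from \eqref{eq:g}. Since $(1/\Sigma)'=g^2/(\wp\Sigma^2)$, Fubini's theorem gives $g_0(0)=K_2$.

It remains to show that $g_1'>0$, that is $g^2>-2a\Sigma$. This is clear where $f\ge0$. On the remaining interval $(\pi+2x_\al,2\pi)$ we have $f''=\al-f>0$. Differentiating \eqref{eq:orbit} twice gives $(g\wp^2\wp'')'=g\wp f''>0$, and $g\wp^2\wp''$ vanishes at $2\pi$. Hence $a'=\wp''<0$ on this interval, and
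\[
g(x)^2=\int_x^{2\pi}(-2a)\frac{g^2}\wp>-2a(x)\Sigma(x).
\]
\qed

\section{Estimates of the variances}\label{sec:var}

For small $\de$ the optimal path passes close to every saddle. We show that the fluctuations of the kinetic energy nevertheless remain small compared with the kinetic energy itself.

\begin{lemma}\label{lem:var}
For $t\le0$ we have $cm_0\le\sigma\le C\min(1,P^2/m_0)$, and $\sigma\ge c$ when $X\in\pi+2\pi\mathbb Z$. Moreover $\int_{-\infty}^0\dot m\,\sigma^2P^{-2}dt\le C$ and $A\asymp1$.
\end{lemma}

\pf We have $\sigma(t)^2=\int_{-\infty}^te^{-2\int_s^t(\ga+m)}P^2ds\le C$. The lower bounds follow from those on $P$ in Lemma \ref{lem:box}. Outside the boxes $P\ge c$. In a box, the last assertion of that lemma gives $\sigma\le C(e^{-\ga s}+P)$, which is at most $CP^2/m_0$ by \eqref{eq:box}. Hence $\sigma^2/P^2\le C/m_0$, and this bounds the integral. The exponents in \eqref{eq:A} are nonpositive. Their means are bounded, by the above and Lemma \ref{lem:bvp}. Jensen's inequality gives $A\asymp J/\phi\asymp1$. \qed

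\pf[ of Proposition \ref{prop:fluct}] Define $t_0$ by $X(t_0)=x_0$. By Lemma \ref{lem:box}, $cL^2\le|t_0|\le CL^3$. As long as $p>0$ we parametrize the position by $x=X(t)$, and put $\Delta(t)=\frac12(\hat p(X(t))^2-P(t)^2)$. Real time then runs at rate $P/\hat p$. By It\^o's formula and a time change,
\[
d\Delta=-(\ga+m)\frac{2P}{\hat p+P}\,\Delta\,dt+\frac{\eps^2P}{2\hat p}\,dt+\eps\sqrt{\hat pP}\,dB
\]
for a $\tilde\Pe$-Brownian motion $B$. We extend $B$ to all negative times and use it to define $Y$.

Stop when $|\Delta|=\eps L^{C_1}\sigma$. Until then Lemma \ref{lem:var} gives $\hat p/P=1+\Oo(\varsigma)$, where $\varsigma=\eps L^{C_1}/m_0\le CL^{C_1-C_0}$. We use variation of constants, the bound $\sigma(s)e^{-\int_s^t(\ga+m)}\le\sigma(t)$, and \eqref{eq:mart} for the stochastic integral. With probability tending to one,
\begin{equation}\label{eq:lin}
\big|(\Delta-\eps Y)(t)-e^{-\int_{t_0}^t(\ga+m)}(\Delta-\eps Y)(t_0)\big|\le C\eps\,\sigma(t)\,\varsigma L^{C_1+3}.
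\end{equation}
We have $Y\lesssim\sigma$ by \eqref{eq:mart}, and $\Delta(t_0)\lesssim\eps\sigma(t_0)$ by \eqref{eq:cycle}. The powers of $L$ in these two bounds do not depend on $C_0,C_1$. Choose $C_1$ larger than these powers, and then $C_0\ge2C_1+4$. The right side of \eqref{eq:lin} is $o(\eps\sigma)$, so the process is not stopped.

Thus $p>0$ up to $\tau_{-r}$, and the energy is within $o(1)$ of that of the optimal path. The latter decreases, so in each well it exceeds the level of the trap by at least $c$. Hence $\tau_{-r}<\T$.

The initial term in \eqref{eq:lin} is smaller than any power of $\eps$ for $t\ge t_0/2$, and so is $m$ for $t\le t_0/2$. By Lemma \ref{lem:var}, $(\hat p-P)/\eps-Y/P$ therefore tends to zero in probability, both at $t=0$ and in $L^2(\dot m\,dt)$. The claim follows, since
\[
\mathcal Q_{\tau_{-r}}=\frac12\int_{t_0}^0\Big(\frac{mP}{\hat p}+\dot m\,\frac{(\hat p-P)^2}{\eps^2}\Big)dt .
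\]
\qed

\section{Estimate of Errors}\label{sec:err}

\subsection*{The conditioned process}

A particle started in the strip $-2\pi-r\le x\le\pi$ cannot leave it before $S=\tau_\pi\wedge\T$.

\begin{lemma}\label{lem:time}
From any point of this strip, $\Pe\{S>iC\ln\eps^{-1}\}\le2^{-i}$ for all $i\ge1$. In particular $S\lesssim1$.
\end{lemma}

\pf By the Markov property it suffices to take $i=1$. If $|p|\ge C$, the strip is left within time $1$ with probability close to one. A deterministic orbit either leaves the strip or converges to an equilibrium, and the stable equilibrium is interior to the trap. So, by compactness, with probability tending to one the particle is stopped, or enters a given small neighbourhood of one of the two saddles, within a bounded time.

Near a saddle let $F$ be the even solution of $\frac{\eps^2}2F''+czF'=1$ with $F(0)=0$. Then $zF'\ge0$ and $|F'|\le C/(\eps+|z|)$. By \eqref{eq:zv}, $F(z)-t$ is a local submartingale. So $|z|$ reaches any fixed level in mean time at most $C\ln\eps^{-1}$, while $v$ stays small by \eqref{eq:zv2}. With probability at least $0.9$, within time $C\ln\eps^{-1}$, the particle is thus at distance $r$ from the saddle and close to the unstable manifold.

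If the neighbourhood was small enough, the energy is now lower than anywhere in it. The next deterministic stage therefore cannot lead to this saddle or to a higher one. After at most two such visits the particle is stopped. \qed

\pf[ of Proposition \ref{prop:conc}] The generator applied to $e^{(p+\ga x/2)/\eps}$ gives this function times $\eps^{-1}(f-\frac\ga2p+\frac\eps2)$. In the strip the product is at most $e^{C/\eps}$. Starting from $(-\pi,p_0)$, Lemma \ref{lem:time} thus gives
\[
\E\big[e^{p(T_1)/\eps};\ N\ge1\big]\le e^{(p_0-\ga\pi)/\eps}+e^{C/\eps}.
\]
Each conditioning costs at most a factor $4$. By induction $\int e^{p/\eps}d\mathcal L_i\le8e^{C/\eps}$, and so $\mathcal L_i\{p>C\}\le e^{-1/\eps}$ for $i\le k$.

Now start with $p_0\le C$ and follow the particle over at most $L^2$ periods, until it is trapped. Outside a negligible event the elapsed time is $\Ot(1)$ and $|p|\le C$. For all levels $y$ that are reached we claim that
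\[
R(y):=\tfrac12\hat p(y)^2-\tfrac12p_0^2-\int_{-\pi}^y(f-\ga\hat p)\,dx\lesssim\eps .
\]
The lower bound follows from \eqref{eq:lad} with $m=1$. The upper bound follows from It\^o's formula and $\int p^2dt\ge\int\chi p^2dt=\int\hat p\,dx$. In both cases the martingale is bounded by \eqref{eq:mart}. For $\Delta=\frac12(\hat p^2-\wp_\al^2)$ we get $(\Delta-R)'=-2\ga\Delta/(\hat p+\wp_\al)$, where $2\ga/(\hat p+\wp_\al)\ge c$. Hence
\begin{equation}\label{eq:contr}
|\Delta(y)|\le e^{-c(y+\pi)}|\Delta(-\pi)|+\Ot(\eps).
\end{equation}
Apply this from $\mathcal L_{k-i}$ with $i=\min(k,\lceil C\ln\eps^{-1}\rceil)$, noting that $\Delta(-\pi)=0$ if $i=k$. Conditioning on $i$ further crossings costs at most $4^i\le\eps^{-C}$. This proves (a).

For (b), \eqref{eq:contr} and \eqref{eq:cycle} show that outside $[-r,r]$ the particle keeps moving forward, with an energy above that of the trap. At $-r$ we have $z\ge c\de$ by Lemma \ref{lem:split}. By \eqref{eq:zv2}, $z$ stays positive, so the particle cannot leave $[-r,r]$ through $-r$. \qed

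\subsection*{Errors in the stable interval}

\pf[ of Proposition \ref{prop:stable}] With $z=p-\wp(x)$ we have
\[
\dot x=\wp+z,\qquad dz=(\de-az)\,dt+\eps\,dw,\qquad dM=\Big(\frac{az}\wp M+\de g\Big)dt+\eps g\,dw .
\]
Stop when $|z|=\eps^{c_1}\wp$, with $c_1$ small. Until then $x$ increases, the particle is not trapped, and the time is at most $C\ln\eps^{-1}$. Also $\int g\,dt\le Cx^\rho$ and $\int g^2dt\le Cx^{2\rho}$. By \eqref{eq:mart} and Gronwall's lemma, $M\lesssim\eps^\rho+\eps x^\rho$. Hence
\[
z/\wp=M/(g\wp)\lesssim\eps^\rho\eta^{-1-\rho}+\eps/\eta+\eps\eta^{-1-1/\rho},
\]
and by \eqref{eq:nu} the process is not stopped. At the arrival in $2\pi-\eta$, the first drift term has contributed $\Oo(\eps^{1+c})$. Moreover $\int g\,dt=\int_{x_0}^{2\pi}g/\wp+\Oo(\eps^c)$ and $\int g^2dt=\Sigma(x_0)+\Oo(\eps^c)$. Writing $\int g\,dw$ as a time-changed Brownian motion and using \eqref{eq:mart}, we get $\int g\,dw=\sqrt{\Sigma(x_0)}Z+\Oo(\eps^c)$. \qed

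\subsection*{Errors in the critical interval}

\pf[ of Proposition \ref{prop:crit}] Put the saddle at $0$, and use \eqref{eq:zv2} for the critical force with $U=\de t+\eps w$. We have $\|U\|_1\lesssim\eps$ and $z-v=(\la+\mu)x(1+\Oo(x))$. Initially
\[
z(0)=(1+\Oo(\eta))\frac{M_1}{c_+\eta^{1/\rho}}=\Oo(\eps^c\eta),\qquad v(0)=(1+\Oo(\eps^c))(\la+\mu)\eta .
\]
Follow the particle until it leaves $(-2\eta,\eta)$. This takes a time $\Ot(1)$ by Lemma \ref{lem:time}, and meanwhile $a_+=\la+\Oo(\eta)$ and $a_-=\mu+\Oo(\eta)$. So
\[
z(t)=(1+\Oo(\eps^c))\,e^{\la t}\big(z(0)+\Ot(\eps)\big),\qquad v(t)=(1+\Oo(\eps^c))\,e^{-\mu t}v(0)+\Ot(\eps).
\]
At an exit through $-2\eta$ we have $z\le-c\eta$, hence $z(0)\le\Ot(\eps)$ and $M_1\le\eps^{1+c}$. By \eqref{eq:zv2}, $z$ then stays negative and grows exponentially, while $v=\Oo(\eta)$. The particle enters the trap within $o(1)$ of the point $(-r,\wp^u(-r))$, whose energy is at most $V(0)-c$. This is case (i).

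At an exit through $\eta$ we have $z\ge c\eta$. Hence $M_1\ge-\eps^{1+c}$, $\ e^{-\la t}=\Oo(\eps^c)$ and $v=\Oo(\eps^c\eta)$. So $z=(1+\Oo(\eps^c))(\la+\mu)\eta$, and
\[
e^{-\la t}=\frac{M_1+\Oo(\eps^{1+c})}{c_+(\la+\mu)\,\eta^{1+1/\rho}}.
\]
The new value of $M$ is $g(\eta)v(t)$, and $e^{-\mu t}=(e^{-\la t})^\rho$. This gives \eqref{eq:out}. \qed

\pf[ of Proposition \ref{prop:second}] Let $z=p-\wp(x)$ and $G=g_1z+g_2z^2+\eps^2g_0$, with the extensions of Lemma \ref{lem:g}. The generator applied to $\Phi(G/\eps)$ gives $\eps^{-1}\Phi'(G/\eps)\mathcal R$, where
\[
\mathcal R=(\wp+z)G_x-azG_z+\tfrac{\eps^2}2G_{zz}-\tfrac12GG_z^2 .
\]
By \eqref{eq:g} the terms of order $z$, $z^2$ and $\eps^2$ cancel. What remains is
\[
\mathcal R=g_2'z^3+\eps^2g_0'z-4g_1g_2^2z^3-2g_2^3z^4-2\eps^2g_0g_2z(g_1+g_2z)=\Oo\big(x^{\theta-1}(|z|^3+\eps^3)\big).
\]
Stop when $x\ge\pi$ and $|z|=\eps L^{C_2}$, with $C_2$ large. Stop also if one of the estimates in the two preceding proofs fails, which is negligible. The first stop occurs before the exit from the critical interval, where $|z|\ge c\eta$. Until then $z\lesssim(\eps/x)^\rho+\eps$, so
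\[
\mathcal R/\eps\lesssim\eps^\theta(\eps^\rho\eta^{-1-\rho})^2+\eps^2/\eta\le\eps^c(\eps^\theta+\eps).
\]
At the stop, $\Phi(G/\eps)$ is the indicator of $\{z<0\}$ up to a negligible error. Afterwards $ze^{\int a\,dt}$ is a martingale with bracket at most $C\eps^2$, because $a\le-c$ after a bounded time. So $z$ keeps its sign outside a negligible event, and this sign decides between (i) and (ii).

By It\^o's formula, the probability of (i) is therefore the initial value of $\Phi(G/\eps)$ plus $\Oo(\eps^c(\eps^\theta+\eps))$. At $(\pi,\wp(\pi))$ we have $G=\Oo(\eps^2)$. At $x_0=\eta$ we have $g_2z^2=\Oo(M_0z/\eta)$, and so
\[
G=(1+\Oo(\eps^c))\,M_0/\sqrt{\Sigma_0}+(1+\Oo(\eps^c))\,K_2\eps^2 .
\]
It remains to expand $\Phi$ at $0$. \qed

\subsection*{Conclusion of the Proofs}

\pf[ of Proposition \ref{prop:return}] We first study \eqref{eq:aux} with $U=\eps w$, started at $(-r,P_0+\eps y)$. Let $\tilde h$ be the probability that $x\to-\infty$. Condition on $w^\perp$. For $\psi\in\mathbb R$ let $\xi$ be the solution of linear growth of
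\[
\ddot\xi+\ga\dot\xi=\tilde f(X+\xi)-\tilde f(X)+\eps\dot w^\perp-\psi\hat u,\qquad \xi(0)=0 .
\]
Apply \eqref{eq:adj}, with $b$ the difference quotient of $\tilde f$. This gives $\dot\xi(0)=\psi\int u_b\hat u+\Oo(\eps\|w^\perp\|_1)$, where $\int u_b\hat u\ge c$. By continuity we can choose $\psi$ so that $\dot\xi(0)=\eps y$. Then $|\psi|+\|\xi\|_1\le C\eps(|y|+\|w^\perp\|_1)$. Now apply \eqref{eq:adj} with $b=f'(X)$, for which $u_b=\hat u/\hat u_0$. Since $\int\hat u\,dw^\perp=0$,
\begin{equation}\label{eq:psi}
\psi=\eps\hat u_0y+\int_0^\infty\hat u\varrho\,dt,\qquad \varrho=\tilde f(X+\xi)-f(X)-f'(X)\xi\ge0 .
\end{equation}
The path $X+\xi$ is the solution of \eqref{eq:aux} for $\zeta=\zeta_*:=-(\phi+\psi)/\eps$. For another $\zeta$, the difference $\Delta=x-X-\xi$ has zero initial data and solves $\ddot\Delta+\ga\dot\Delta=b\Delta+\eps(\zeta-\zeta_*)\hat u$ with $b\in[c,1]$. So it has the sign of $\zeta-\zeta_*$, and
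\begin{equation}\label{eq:sep}
|\Delta(t)|\ge c\,\eps|\zeta-\zeta_*|\,e^{ct}\qquad(t\ge1).
\end{equation}
Thus $\zeta_*$ is unique, and
\begin{equation}\label{eq:htilde}
\tilde h=\E\,\Phi\Big(\frac\phi\eps+\hat u_0y+\frac1\eps\int_0^\infty\hat u\varrho\,dt\Big)\le\Phi\Big(\frac\phi\eps+\hat u_0y\Big).
\end{equation}

Define $\tilde\Gamma_\eps$ from $\tilde h$ as $\Gamma_\eps$ is defined from $h$. Note that $m_0(p^2-P_0^2)/2\eps^2=\phi\hat u_0y/\eps+\frac12m_0y^2$, and that $\Phi(s)\asymp e^{-s^2/2}/(1+s)$ for $s\ge0$. For $\hat u_0y\ge-\phi/\eps$ we obtain
\[
\tilde\Gamma_\eps(y)\le C(1+|y|)\,e^{-(\hat u_0^2-m_0)y^2/2}\le C .
\]
For smaller $y$ with $p>0$, we use $\tilde h\le2\Phi(0)$ and the monotonicity of $p^2$, and compare with $\hat u_0y=-\phi/\eps$. So $\tilde\Gamma_\eps\le C$ for all $p>0$.

Let $|y|\le K$. By \eqref{eq:htilde}, the event $\{\|w^\perp\|_1>K\}$ contributes at most $C\Pe\{\|w^\perp\|_1>K\}$ to $\tilde\Gamma_\eps$. On its complement Lemma \ref{lem:bvp} gives $\|\xi-\eps\Xi_y\|_2=\Oo(\eps^2)$, and \eqref{eq:turn} gives $\varrho=\frac12f''(X)\xi^2+\Oo(|\xi|^3)$. Hence
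\[
\frac\phi{\eps^2}\int_0^\infty\hat u\varrho\,dt=\frac12\int_0^\infty uf''(X)\,\Xi_y^2\,dt+\Oo(\eps).
\]
We insert this in \eqref{eq:htilde}, use $\phi/\eps\to\infty$, and then let $K\to\infty$. It follows that $\tilde\Gamma_\eps-\Gamma\to0$ on bounded sets.

It remains to compare $h$ with $\tilde h$. The two systems agree until the exit from $[-r,x_\al]$. At a return to $-r$ we have $z\le-p_s$, and by \eqref{eq:zv2} the auxiliary path then tends to $-\infty$ with probability $1-o(1)$. So $h\le(1+o(1))\tilde h$.

Conversely, let $|y|,\|w^\perp\|_1\le K$ and keep only the values $\eps^2\le\zeta_*-\zeta\le1$. They have probability $(1-o(1))\Phi(-\zeta_*)$, because $1\ll-\zeta_*\le C/\eps$. For them $x\le X+\xi$. By \eqref{eq:sep} and \eqref{eq:turn} the path returns to $-r$ within time $C\ln\eps^{-1}$, without reaching $x_\al$. The forcing is $-\int_0^tu+\Oo(\eps(1+t))$. So the path follows $X$ on bounded time intervals, and the return time tends to infinity. By \eqref{eq:zv}, $v\to0$ at the return, so the energy there is at most $V(0)-c$. \qed

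\pf[ of Proposition \ref{prop:far}] Fix a small $\vk>0$. It suffices to treat the event that also $x^\sharp(\T)\in[y-\vk,y]$, for a given $y\in[x_\al,l+2\pi]$. Put $s=y+2\vk-X_*$. By \eqref{eq:turn} we have $c\le s\le2\pi-c$, and $f\ge c$ on $[s/2,y+2\vk]$, with $c$ independent of $\vk$. Let $\tau$ be the first time at which $x=x^\sharp\in[y-\vk,y]$ and $p=0$. On our event $\tau$ is finite, and after $\tau$ the particle descends to $-r$ without exceeding $y$.

We have $\ell_s\le2u$, and $u\le C\min\big(1,(1+|t-t_*|^{-1})|P|\big)$ by \eqref{eq:m}. Splitting at $|t-t_*|=\sqrt\vk$ gives
\begin{equation}\label{eq:cut}
\int_{\{X\ge X_*-3\vk\}}(\ell_s)_+\,dt\le C\sqrt\vk .
\end{equation}

\emph{The forward motion.} Apply \eqref{eq:lad2} at time $\tau$ with the function $m(\cdot-s)$, which is finite up to $y$. Since $p(\tau)=0$, \eqref{eq:cut} gives
\begin{equation}\label{eq:up}
\eps^2\ln\Pe\{\tau<\infty\}\le-\int_{-\infty}^{t_*}\ell_s\,dt+C\sqrt\vk+o(1).
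\end{equation}

\emph{The descent.} Consider a path with absolutely continuous forcing $U$ that starts at rest in $[y-\vk,y]$, stays below $y+\vk$, and reaches $s/2+\vk$. We bound its action $\frac12\int\dot U^2$ from below. We may start it at its maximum $y'\in[y-\vk,y+\vk]$, where it is at rest. The action of any piece of the path equals the action of its time reversal plus $2\ga$ times its energy gain. In particular the total action is at least $c$.

Define $\check m$ on $(0,X_*)$ by $\check m(X(t))=-m(t)-2\ga$ for $t>t_*$. By \eqref{eq:m},
\[
\check m>0,\qquad \check m'|P|=\dot m=\ga\check m+\tfrac12\check m^2,\qquad (\check m+2\ga)|P|=u .
\]
Stop the path at its first passage through a level $s'\in(s,y')$. Its energy gain is at least $\int_{s'}^{y'}f$. Apply \eqref{eq:lad3} to its time reversal, with the function $\check m(\cdot-s)$. The action of the original path is then at least
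\[
\int_{s'-s}^{y'-s}\big((\check m+2\ga)f(x+s)-\tfrac12\check m'P^2\big)\,dx .
\]
Let $s'\downarrow s$ and use \eqref{eq:cut}. The action is at least $\int_{t_*}^\infty\ell_s\,dt-C\sqrt\vk$. If $y'\le s$, then $X_*\le3\vk$ and the same bound is immediate from \eqref{eq:cut}.

For the random path started at rest, $x(T)-x(0)=\ga^{-1}\int_0^T(1-e^{-\ga(T-t)})(f\,dt+\eps\,dw)$. So it stays in $[s/2,y]$ up to a large time $T$ with probability at most $e^{-cT/\eps^2}$. On $[0,T]$ the path is a Lipschitz function of $\eps w$, uniformly in $\al$ and in the starting point. By \eqref{eq:schilder}, the conditional probability of the descent is at most $e^{-(b-o(1))/\eps^2}$, where
\[
b=\max\Big(c,\ \int_{t_*}^\infty\ell_s\,dt-C\sqrt\vk\Big).
\]

We combine this with \eqref{eq:up}. By \eqref{eq:ell} and \eqref{eq:shift}, $\int_{\mathbb R}\ell_s\,dt\ge\frac12J^2+cm_0$. The probability of our event is therefore at most
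\[
\exp\Big(-\eps^{-2}\big[\max(c,\ \tfrac12J^2+cm_0)-C\sqrt\vk-o(1)\big]\Big).
\]
Since $J\le Cm_0$, the maximum is at least $\frac12J^2+c$. It remains to choose $\vk$ small. \qed

\section{Appendix}

\paragraph{Gaussian estimates.}
If $\mathcal M$ is a continuous local martingale with $\mathcal M_0=0$, then $\Pe\{\exists t:\ |\mathcal M_t|\ge x,\ \langle\mathcal M\rangle_t\le b\}\le2e^{-x^2/2b}$; see \cite{RY}. Let $\ln(b_2/b_1)\le L^C$. Summing over dyadic values of $b$, we find that outside a negligible event
\begin{equation}\label{eq:mart}
|\mathcal M_t|\le2L^2\max(b_1,\langle\mathcal M\rangle_t)^{1/2}\qquad\text{whenever }\langle\mathcal M\rangle_t\le b_2 .
\end{equation}
The same inequality shows that $\|w\|_1$ has Gaussian tails. The process $\mathcal Z$ stopped at $\tau_{-r}$ is a true martingale, because the change of drift is at most linear in $p$.

We use Schilder's upper bound in the form given in \cite{FW}, Chapter 3. For $T,\vk'>0$ and small $\eps$, uniformly for bounded $b\ge0$,
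\begin{equation}\label{eq:schilder}
\Pe\Big\{\mathrm{dist}_{C[0,T]}\Big(\eps w,\ \Big\{U:\ U(0)=0,\ \tfrac12\textstyle\int_0^T\dot U^2\le b\Big\}\Big)\ge\vk'\Big\}\le e^{-(b-\vk')/\eps^2}.
\end{equation}

\paragraph{A boundary value problem on the half line.}
The equation below is understood in integrated form, and integrals against $dU$ are defined by parts.

\begin{lemma}\label{lem:bvp}
Let the difference quotients of $F(t,\cdot)$ lie in $[c,1]$, let $U$ be continuous with $U(0)=0$, and let $\|F(\cdot,0)\|_j+\|U\|_j<\infty$ for some $j\ge0$. Then
\[
\ddot\xi+\ga\dot\xi=F(t,\xi)+\dot U,\qquad \xi(0)=0,
\]
has exactly one solution of polynomial growth on $[0,\infty)$, and $\|\xi\|_j+\|\dot\xi\|_j\le C_j(\|F(\cdot,0)\|_j+\|U\|_j)$.

If $F=b(t)\xi$, the equation $\ddot u-\ga\dot u=bu$ has exactly one bounded solution $u_b$ with $u_b(0)=1$. It is positive, $-\dot u_b/u_b$ lies between two positive constants, and
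\begin{equation}\label{eq:adj}
\dot\xi(0)=-\int_0^\infty u_b\,dU .
\end{equation}
\end{lemma}

\pf Let $\mathcal G$ be the Dirichlet Green operator of $1-\ga\partial_t-\partial_t^2$. Its kernel is positive and decays exponentially off the diagonal, together with its derivatives. The problem reads $\xi=\mathcal G(\xi-F(\cdot,\xi)-\dot U)$. By the maximum principle, $\mathcal G(T+t)^j\le(1+C_j/T)(T+t)^j$ for large $T$. Since $\xi-F$ is $(1-c)$-Lipschitz in $\xi$, the right side is a contraction in the norm $\sup|\xi|/(T+t)^j$. This gives existence, uniqueness and the bound on $\xi$. The bound on $\dot\xi$ follows from the equation.

The function $\omega=-\dot u/u$ must solve $\dot\omega=\omega^2+\ga\omega-b$. The interval between the positive roots for $b=c$ and $b=1$ is invariant backwards in time, so it contains a global solution. This gives $u_b$. It is unique because the solution with $u(0)=0$, $\dot u(0)=1$ is unbounded. Finally $d[u_b\dot\xi+(\ga u_b-\dot u_b)\xi]=u_b\,dU$, which gives \eqref{eq:adj}. \qed

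\begin{thebibliography}{99}

\bibitem{Ba} Y. Bakhtin, Noisy heteroclinic networks, \emph{Probab. Theory Related Fields} 150 (2011), 1--42.

\bibitem{BCP} Y. Bakhtin, H.-B. Chen, Z. Pajor-Gyulai, Rare transitions in noisy heteroclinic networks, arXiv:2205.00326.

\bibitem{BBMS} E. Ben-Jacob, D. J. Bergman, B. J. Matkowsky, Z. Schuss, Lifetime of oscillatory steady states, \emph{Phys. Rev. A} 26 (1982), 2805.

\bibitem{BR} F. Bouchet, J. Reygner, Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes, \emph{Ann. Henri Poincar\'e} 17 (2016); arXiv:1507.02104.

\bibitem{Br} K. Breitung, Asymptotic approximations for multinormal integrals, \emph{J. Eng. Mech.} 110 (1984), 357--366.

\bibitem{CL} G. Carinci, S. Luckhaus, Langevin dynamics with a tilted periodic potential, arXiv:1208.1651.

\bibitem{CY} L. Cheng, N. K. Yip, The long time behavior of Brownian motion in tilted periodic potentials, \emph{Physica D} 297 (2015), 1--32.

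\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GT} R. Graham, T. T\'el, Nonequilibrium potential for coexisting attractors, \emph{Phys. Rev. A} 33 (1986), 1322.

\bibitem{KKSB} R. Kupferman, M. Kaiser, Z. Schuss, E. Ben-Jacob, WKB study of fluctuations and activation in nonequilibrium dissipative steady states, \emph{Phys. Rev. A} 45 (1992), 745.

\bibitem{LRS} S. Lee, M. Ramil, I. Seo, Eyring--Kramers law for the underdamped Langevin process, arXiv:2503.12610.

\bibitem{LM} D. Le Peutrec, L. Michel, Sharp spectral asymptotics for non-reversible metastable diffusion processes, \emph{Probab. Math. Phys.} 1 (2020), 3--53.

\bibitem{LMN} D. Le Peutrec, L. Michel, B. Nectoux, Eyring--Kramers formula for the mean exit time of non-Gibbsian elliptic processes: the non characteristic boundary case, arXiv:2509.17678.

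\bibitem{LHM} M. Levi, F. C. Hoppensteadt, W. L. Miranker, Dynamics of the Josephson junction, \emph{Quart. Appl. Math.} 36 (1978), 167--198.

\bibitem{RY} D. Revuz, M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Ri} H. Risken, \emph{The Fokker--Planck Equation}, 2nd ed., Springer, 1989.

\bibitem{So} S. M. Soskin, Large fluctuations in multiattractor systems and the generalized Kramers problem, \emph{J. Stat. Phys.} 97 (1999), 609--676.

\end{thebibliography}

\end{document}
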